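# Strong Pieri rules and strong Schur functions in equivariant K-theory, in affine types A and C

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Pieri rule for the torus-equivariant K-theory of the affine flag varieties of $SL_n$ and $Sp_{2n}$. In equivariant cohomology it becomes a manifestly positive sum over strong strips. We extend the theorems of Berg–Saliola–Serrano and Lee on strong Schur functions to K-theory and to type C. As a consequence we prove the Morse–Seelinger conjecture on type C $k$-Schur functions.

## 1. Previous results and what is new

Lam, Lapointe, Morse and Shimozono [LLMS] attached a generating function $\mathrm{Strong}_{w/v}$ to any two affine permutations. They conjectured that it is symmetric, that it lies in $\Lambda_{(k)}=\mathbb Z[h_1,\dots,h_k]$, and that its $k$-Schur coefficients are Schubert structure constants of the affine flag variety.

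Berg, Saliola and Serrano [BSS] proved the first two statements, and the third for Grassmannian $w,v$. Lee [Lee] proved the third in general, by establishing the strong Pieri rule for the ordinary cohomology of the type A affine flag variety. To my knowledge this is the strongest previous result of its kind. The closest other results are as follows.

- Lenart and Shimozono [LSh] treat multiplication by divisor classes in the equivariant K-theory of Kac–Moody flag varieties.
- For finite flag varieties of type A, Pieri rules are known in equivariant cohomology (Robinson; see [LRSY]), in K-theory [LSo], and in equivariant quantum K-theory [NNS, FGLX].
- For $Sp_{2n}/B$, Bergeron and Sottile [BS] treat the Lagrangian special classes in ordinary cohomology.
- The affine Pieri rules of [LSS1, LSS2, Br] concern a different product, the Pontryagin product on homology or K-homology.
- Morse and Seelinger conjectured a strong tableau formula for type C $k$-Schur functions [Se, Conjecture 5.2.6]. It is stated as an open problem in [FG, Conjecture 1.1].

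This paper proves the following.

1. A Pieri rule in equivariant K-theory and equivariant cohomology for the affine flag varieties of types A and C, for special classes of every degree at every Dynkin node (Theorem 1). Lee's rule is the case of ordinary cohomology in type A.
2. Symmetry and the structure-constant expansion for equivariant K-theoretic strong Schur functions, with a strong tableau formula for $K$-$k$-Schur functions (Theorem 2(a),(b)).
3. The type C analogue of all three statements above, and the Morse–Seelinger conjecture (Theorem 2(c), Corollary 3).

The cohomological formulas are positive. The K-theoretic formulas are explicit signed sums, and they can contain cancellation.

## 2. Statements

### The groups

Fix $n\ge2$. In type A, let $N=n$ and let $W$ consist of the bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+N)=w(i)+N$ and $\sum_{i=1}^N(w(i)-i)=0$. In type C, let $N=2n$ and replace the last condition by $w(1-i)=1-w(i)$. All congruences are modulo $N$.

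The reflections are the elements $t_{ab}$ with $a<b$ and $a\not\equiv b$. The reflection $t_{ab}$

- adds $b-a$ to integers congruent to $a$ (or, in type C, to $1-b$);
- subtracts $b-a$ from integers congruent to $b$ (or, in type C, to $1-a$);
- fixes all other integers.

The simple reflections are $s_b=t_{b,b+1}$. Call $(a,b)$ an *inversion* of $w$ if $a<b$ and $w^{-1}(a)>w^{-1}(b)$. We use two standard facts [BB]. First, $t_{ab}w<w$ exactly when $(a,b)$ is an inversion of $w$. Second, if $\ell(uv)=\ell(u)+\ell(v)$, every inversion of $u$ is an inversion of $uv$.

Let $X$ be the lattice generated by $\delta$ and $\varepsilon_b$ $(b\in\mathbb Z)$, subject to $\varepsilon_{b+N}=\varepsilon_b-\delta$ and, in type C, $\varepsilon_b+\varepsilon_{1-b}=\delta$. It is the character lattice of the maximal torus of $GL_n$ or $Sp_{2n}$ extended by loop rotation. The group $W$ acts by $w\varepsilon_b=\varepsilon_{w(b)}$, and the simple root of $s_b$ is $\alpha_b=\varepsilon_b-\varepsilon_{b+1}$. Put $R=\mathbb Z[X]$ and $y_b=e^{\varepsilon_b}$. The $y_b$ are distinct.

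Let $\psi^w$ and $\xi^w$ be the Schubert classes in the equivariant K-theory and cohomology of the affine flag variety, normalized as in §3. Write
$$\psi^u\psi^v=\sum_w C^w_{u,v}\psi^w,\qquad \xi^u\xi^v=\sum_w p^w_{u,v}\xi^w .$$
Setting all $y_b=1$ in $C^w_{u,v}$ gives the non-equivariant constant $\bar C^w_{u,v}$.

### Strips

Fix any $\nu\in\mathbb Z$ and put
$$S_w=w(\mathbb Z_{\le\nu}),\qquad \rho_r=s_{\nu+r-1}\cdots s_{\nu+1}s_\nu .$$
Let $W^\nu$ be the set of elements with no right descent other than $s_\nu$.

Fix $b$, and let $a<b$ with $a\not\equiv b$. Call $a$ *exceptional* if we are in type C and $a+b\equiv1$. Put $\|a\|=(b-a)/2$ if $a$ is exceptional, and $\|a\|=b-a$ otherwise. These numbers are distinct, since the exceptional ones are not integers.

A **$b$-chain** is a chain of Bruhat covers $x_0\gtrdot x_1\gtrdot\dots\gtrdot x_q$ with $x_i=t_{a_ib}\,x_{i-1}$ and $a_i<b$, such that for some $p$
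$$b\in S_{x_{p-1}}\setminus S_{x_p},\qquad \|a_1\|<\dots<\|a_p\|>\dots>\|a_q\| .$$
The numbers $x_i^{-1}(b)$ increase with $i$. Hence $p$ is unique and $b\in S_{x_0}\setminus S_{x_q}$. The *sign* of the chain is $(-1)^{p-1}$. A $b$-chain with $q=1$ is simply a cover $x_0\gtrdot x_1$ with $b\in S_{x_0}\setminus S_{x_1}$.

A **K-strip** $\gamma:w\to v$ of size $|\gamma|=m\ge0$ consists of elements $w=u_0,u_1,\dots,u_m=v$, *marks* $b_1>\dots>b_m$, and a $b_i$-chain from $u_{i-1}$ to $u_i$ for each $i$. Its sign $\operatorname{sgn}\gamma$ is the product of the signs of its chains.

A K-strip is a **strong strip** if all its chains are single covers, that is, if $m=\ell(w)-\ell(v)$. In type A these are the strong strips of [LLMS, BSS].

With $b_0=\infty$ and $b_{m+1}=-\infty$, define
$$F(\gamma)=\bigcup_{i=0}^m \big(S_{u_i}\cap[b_{i+1},b_i)\big)$$
and the finite sets of integers
$$I_r=\{a\in F(\gamma):a\ge\nu+r\},\qquad J_r=\{c\notin F(\gamma):c<\nu+r\}.$$
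Corollary 9 will show that $|I_r|-|J_r|=m-r+1$.

**Theorem 1 (Pieri rules).** *Let $r\ge1$ and $v,w\in W$, in type A or C.*

*(a) In equivariant K-theory, summing over K-strips,*
$$C^w_{\rho_r,v}=\sum_{\gamma:w\to v}\operatorname{sgn}\gamma\sum_{a\in I_r}\frac{\prod_{i=1}^{|\gamma|}(y_{b_i}/y_a)\ \prod_{c\in J_r}(1-y_c/y_a)}{\prod_{a'\in I_r\setminus\{a\}}(1-y_{a'}/y_a)} .$$

*(b) In ordinary K-theory,*
$$\bar C^w_{\rho_r,v}=\sum_{\gamma:w\to v,\ |\gamma|\ge r}(-1)^{|\gamma|-r}\binom{|\gamma|-1}{r-1}\operatorname{sgn}\gamma .$$

*(c) Put $m=\ell(w)-\ell(v)$. In equivariant cohomology, $p^w_{\rho_r,v}=0$ unless $0\le m\le r$. In that case*
$$p^w_{\rho_r,v}=\sum_{\gamma}\ \sum_{1\le i_1\le\dots\le i_{r-m}\le|I_r|}\ \prod_{j=1}^{r-m}\big(\varepsilon_{c_{i_j+j-1}}-\varepsilon_{a_{i_j}}\big).$$
*Here $\gamma$ runs over the strong strips $w\to v$, and $I_r=\{a_1<a_2<\cdots\}$, $J_r=\{c_1<c_2<\cdots\}$. In particular, for $m=r$ the coefficient is the number of strong strips.*

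Each factor in (c) has $c<\nu+r\le a$, so it equals $\alpha_c+\dots+\alpha_{a-1}$. Thus (c) is manifestly positive in the simple roots. Restricting to the finite Weyl group gives rules on $Sp_{2n}/B$ for the special classes of every symplectic Grassmannian.

*Example.* Take type A with $n=2$, $\nu=0$, $v=s_0$ and $w=s_0s_1s_0$. There are three K-strips of size 2. All pass through $s_1s_0$, with marks $(3,2)$, $(3,0)$ and $(1,0)$. There is one K-strip of size 1, the $3$-chain through $s_0s_1$, with $(a_1,a_2)=(-2,0)$ and sign $+1$. So $\bar C^w_{\rho_2,v}=3$ and $\bar C^w_{\rho_1,v}=-3+1=-2$.

### Strong Schur functions

Give a K-strip the weight
$$\operatorname{wt}_\gamma(z)=\operatorname{sgn}\gamma\cdot\prod_{i=1}^{|\gamma|}(zy_{b_i})\cdot\frac{\prod_{c\in J_1}(1-zy_c)}{\prod_{a\in I_1}(1-zy_a)} .$$
Summing over sequences $(\gamma_1,\dots,\gamma_L)$ of K-strips that concatenate to a path from $w$ to $v$, define
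$$\mathcal S_{w/v}=\sum\prod_i\operatorname{wt}_{\gamma_i}(z_i),\qquad \mathcal G_{w/v}=\sum\prod_i\operatorname{sgn}(\gamma_i)\,x_i^{|\gamma_i|}.$$
Both are compatible with setting the last variable to $0$, so we may let $L\to\infty$. The part of $\mathcal G_{w/v}$ of degree $\ell(w)-\ell(v)$ is $\mathrm{Strong}_{w/v}$, the generating function of sequences of strong strips. We omit "$/v$" when $v=\mathrm{id}$.

**Theorem 2.** *(a) In both types, $\mathcal S_{w/v}$, $\mathcal G_{w/v}$ and $\mathrm{Strong}_{w/v}$ are symmetric, and*
$$\mathcal S_{w/v}=\sum_{u\in W^\nu}C^w_{u,v}\,\mathcal S_u,\qquad \mathcal G_{w/v}=\sum_{u\in W^\nu}\bar C^w_{u,v}\,\mathcal G_u,$$
$$\mathrm{Strong}_{w/v}=\sum_{u\in W^\nu,\ \ell(u)=\ell(w)-\ell(v)}p^w_{u,v}\,\mathrm{Strong}_u .$$

*(b) In type A with $\nu=0$ and $k=n-1$, we have $\mathcal G_u=\omega\, g_{u^*}$ for $u\in W^0$. Here $g_u$ is the $K$-$k$-Schur function of [LSS1], $*$ is the automorphism $s_b\mapsto s_{-b}$, and $\omega h_i=e_i$. Hence $\mathcal G_{w/v}\in\Lambda_{(k)}$ for all $w,v$.*

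*(c) In type C with $\nu=0$ and $u\in W^0$, $\mathrm{Strong}_u$ is the type C $k$-Schur function $P^{(n)}_u$ of [LSS2]. Hence every $\mathrm{Strong}_{w/v}$ lies in the ring $\Gamma_{(n)}\cong H_*(\mathrm{Gr}_{Sp_{2n}})$ spanned by these functions.*

In type C, $W^0$ is in bijection with the symmetric $2n$-cores. A *strong marked cover* is a pair of such cores $\tau\subset\kappa$ whose Coxeter lengths differ by one, marked by the largest content in one connected component of $\kappa/\tau$. A *strong marked tableau* of weight $(m_1,m_2,\dots)$ is a chain of marked covers starting at $\varnothing$ whose marks increase within consecutive blocks of sizes $m_1,m_2,\dots$.

**Corollary 3 (Morse–Seelinger conjecture).** *$P_u^{(n)}$ is the weight generating function of the strong marked tableaux whose shape is the core of $u$.*

## 3. A product of projections

We use the Kostant–Kumar model [KK], with the conventions of [LSS1, §2]. Let $\mathbb F$ be the fraction field of $R$. In the twisted group algebra $\bigoplus_w\mathbb F w$, put
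$$T_s=(1-e^{\alpha_s})^{-1}(s-1),\qquad D_s=1+T_s .$$
Both families satisfy the braid relations, and $T_s^2=-T_s$, $D_s^2=D_s$. The resulting elements $T_w$ form a basis that is Bruhat-triangular with respect to the basis $W$. Moreover $D_w=\sum_{v\le w}T_v$.

Extend functions on $W$ to this algebra by left linearity. The structure sheaf class $\psi^v$ is the function with $\psi^v(T_w)=\delta_{vw}$, and equivariant K-theory is $\prod_vR\psi^v$ with the pointwise product on $W$. We have $\psi^{\mathrm{id}}=1$, and $C^w_{u,v}=0$ unless $u,v\le w$.

Under $e^\lambda\mapsto\exp(-\lambda)$, the leading term of $T_s$ is the nilHecke generator $\alpha_s^{-1}(s-1)$, which defines $\xi^v$ in the same way. Consequently
$$C^w_{u,v}\longmapsto p^w_{u,v}+\big(\text{terms of degree}>\ell(u)+\ell(v)-\ell(w)\big).\tag{1}$$

Now adjoin a $W$-invariant variable $z$ to $\mathbb F$. We will compute multiplication by the function
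$$\Phi_z(w)=\frac{\prod_{b\le\nu}(1-zy_b)}{\prod_{b\in S_w}(1-zy_b)},$$
in which all but finitely many factors cancel.

Let $A_b=\{w:b\in S_w\}=\{w:w^{-1}(b)\le\nu\}$. Define a left-linear projection $\Pi_b$ by
$$\Pi_bD_w=D_w\quad(w\in A_b),\qquad \Pi_bT_w=0\quad(w\notin A_b).$$
By unitriangularity this is well defined, and $\Pi_b$ has an integer matrix in the basis $T_w$. It preserves the span of $\{T_v:v\le w\}$ for each $w$. On that span $\Pi_b=1$ for $b\ll0$ and $\Pi_b=0$ for $b\gg0$.

Put $E_b=1-zy_b\Pi_b$, so that $E_b^{-1}=1+\frac{zy_b}{1-zy_b}\Pi_b$. The following limit stabilizes on every vector:
$$\mathbf H(z)=\lim_{i\to-\infty,\ j\to\infty}\ \prod_{b=i}^{\nu}(1-zy_b)\cdot E_i^{-1}E_{i+1}^{-1}\cdots E_j^{-1}.$$

**Theorem 4.** *For every $w\in W$, $\mathbf H(z)\,w=\Phi_z(w)\,w$. Equivalently, $\Phi_z\psi=\psi\circ\mathbf H(z)$ for every function $\psi$.*

Fix a simple reflection $s$. Let $T$ be the linear operator $T_w\mapsto T_sT_w$, and let $D=1+T$.

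**Lemma 5.** *If $s(b)=b$, then $\Pi_b$ commutes with $T$. If $s(b)=b+1$, then $\Pi=\Pi_b$ and $\Pi'=\Pi_{b+1}$ satisfy*
$$D\Pi=\Pi'D,\qquad T\Pi'=\Pi T,\qquad T\,\Pi'\Pi=\Pi'\Pi\,T .$$

*Proof.* For a pair $w_-<w_+=sw_-$ we have
$$DD_{w_\pm}=D_{w_+},\qquad DT_{w_+}=0,\qquad DT_{w_-}=T_{w_-}+T_{w_+},$$
$$TT_{w_\pm}=\mp T_{w_+},\qquad TD_{w_+}=0,\qquad TD_{w_-}=D_{w_+}-D_{w_-}.$$
If $s(b)=b$, then $sA_b=A_b$. So $T$ preserves the image and kernel of $\Pi_b$, and commutes with it.

Suppose $s(b)=b+1$. Then $sA_b=A_{b+1}$ and
$$w_-^{-1}(b)=w_+^{-1}(b+1)<w_-^{-1}(b+1)=w_+^{-1}(b).$$
This gives four implications.

- If one of $w_\pm$ lies in $A_b$, then $w_+\in A_{b+1}$.
- If $w_-\notin A_b$, then neither of $w_\pm$ lies in $A_{b+1}$.
- If $w_-\in A_{b+1}$, then both of $w_\pm$ lie in $A_b$.
- If one of $w_\pm$ lies outside $A_{b+1}$, then $w_+\notin A_b$.

By the first two, $D$ maps the image and kernel of $\Pi$ into those of $\Pi'$. By the last two, $T$ maps the image and kernel of $\Pi'$ into those of $\Pi$. This proves the first two relations.

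These relations imply $D\Pi'T=(\Pi'-\Pi)T$, and then
$$D\,\Pi'\Pi\,T=(\Pi'-1)\Pi T,\qquad T\,\Pi'\Pi\,D=\Pi(\Pi'-1)D.$$
We show that both right-hand sides vanish.

A vector in the image of $\Pi T=T\Pi'$ has support, in the basis $D_w$, that is $s$-stable and contained in $A_b$. Its support therefore lies in $A_{b+1}$, so $\Pi'$ fixes it.

A vector in the image of $(\Pi'-1)D=D(\Pi-1)$ has support, in the basis $T_w$, that is $s$-stable and disjoint from $A_{b+1}$. Its support is therefore disjoint from $A_b$, so $\Pi$ kills it.

Finally, $TZ-ZT=TZD-DZT$ for every operator $Z$. Take $Z=\Pi'\Pi$. ∎

*Proof of Theorem 4.* Left multiplication by $s$ is the operator $(D-e^{\alpha_s}T)\bar s$, where $\bar s$ applies $s$ to the coefficients in the basis $T_w$. If $s(b)=b$, it commutes with $E_b$ by Lemma 5.

If $s(b)=b+1$, we claim that it commutes with $E_{b+1}E_b$. With $y=y_b$ and $y'=y_{b+1}$ we have $e^{\alpha_s}=y/y'$, so the claim reads
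$$(y'D-yT)(1-zy\Pi')(1-zy'\Pi)=(1-zy'\Pi')(1-zy\Pi)(y'D-yT).$$
The $z^2$ terms agree by the third relation of Lemma 5. The $zy'^2$ and $zy^2$ terms agree by the first two. The $zyy'$ terms require $D\Pi'-T\Pi=\Pi D-\Pi'T$, which follows from the first two relations and $D=1+T$.

So $E_j\cdots E_i$ commutes with left multiplication by $s$ whenever the interval $[i,j]$ is $s$-stable. Such intervals can be taken arbitrarily large in both directions.

The theorem is equivalent to
$$E_j\cdots E_i\,w=\prod_{b\in S_w\cap[i,j]}(1-zy_b)\;w\qquad(i\ll0\ll j).$$
This holds for $w=\mathrm{id}=T_{\mathrm{id}}=D_{\mathrm{id}}$. If it holds for $w$, choose a large $s$-stable interval and multiply on the left by $s$. This gives the identity for $sw$. ∎

## 4. The entries of the projections

**Proposition 6.** *If $w\in A_b$, then $\Pi_bT_w=T_w+\sum\pm T_v$. The sum is over all $b$-chains starting at $w$, where $v$ is the endpoint of the chain and $\pm$ is its sign.*

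The proof uses ordered products of Bruhat operators, a device familiar from the Chevalley formula of Lenart and Postnikov [LP].

*Proof.* Let $(\ ,\ )$ be the form on $X$ for which $\varepsilon_1,\dots,\varepsilon_n$ are orthonormal and $\delta$ lies in the radical. Order the positive real roots $\beta$ lexicographically by $\beta/\operatorname{ht}\beta$, using linear coordinates of which the first is $(\varepsilon_b,\cdot)$. A positive combination of two roots then lies between them, so this is a reflection order.

The first coordinate is negative exactly for the roots $\varepsilon_a-\varepsilon_b$ with $a<b$, where it equals $-1/\|a\|$. So the order begins with the reflections $t_{ab}$, in order of increasing $\|a\|$. All remaining reflections satisfy $t(b)\ge b$.

Put $B_tT_w=T_{tw}$ if $tw\lessdot w$, and $B_tT_w=0$ otherwise. Dyer [Dy, §4] proved that, for any reflection order, each Bruhat interval has exactly one maximal chain whose reflection labels increase from bottom to top. Hence the product $\prod_t(1+B_t)$, written in increasing order, sends $T_w$ to $D_w$. Only finitely many factors matter on any given vector.

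Split this product as $Z_1Z_2$, where $Z_1$ contains the factors of the reflections $t_{ab}$ with $a<b$. A step in $Z_1$ increases $w^{-1}(b)$, and a step in $Z_2$ does not. By unitriangularity, $Z_1$ maps $\operatorname{span}\{T_w:w\notin A_b\}$ onto itself, and $Z_2$ maps $\operatorname{span}\{T_w:w\in A_b\}$ onto itself. Therefore
$$\Pi_b=Z_1\chi Z_1^{-1},$$
where $\chi$ is the coordinate projection onto the second span.

Write $Z_1=(1+B_1)(1+B_2)\cdots$. We have $B_j^2=B_j\chi B_j=0$ and $\chi B_j=\chi B_j\chi$. Thus
$$(1+B_j)\chi(1+B_j)^{-1}=\chi+(1-\chi)B_j\chi .$$
Telescoping gives
$$\Pi_b=\chi+\sum_j(1+B_1)\cdots(1+B_{j-1})\,(1-\chi)B_j\chi\,(1-B_{j-1})\cdots(1-B_1).$$
Expanding the sum gives exactly the $b$-chains with their signs. ∎

Thus $E_b^{-1}T_u=T_u$ if $b\notin S_u$, and otherwise
$$E_b^{-1}T_u=\frac1{1-zy_b}\Big(T_u+zy_b\sum_{b\text{-chains }u\to u'}\pm T_{u'}\Big).$$
Apply these operators to $T_w$ in decreasing order of $b$. The terms are indexed by K-strips $\gamma$, and the denominator $1-zy_b$ occurs exactly for $b\in F(\gamma)$. Theorem 4 therefore gives
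$$(\Phi_z\psi^v)(T_w)=\sum_{\gamma:w\to v}\operatorname{wt}_\gamma(z).\tag{2}$$

## 5. A conservation law

To specialize (2), we need to count the factors in $\operatorname{wt}_\gamma$. This takes some care, because one reflection can move many elements of $S_w$.

**Lemma 7.** *Let $tx\lessdot x$. Let $c<d$ satisfy $t(c)>t(d)$ and $t(c)\ne d$. Then $(c,d)$ is an inversion of $x$ if and only if it is an inversion of $tx$.*

*Proof.* Write $x=u_1su_2$ and $tx=u_1u_2$, with $s$ simple and lengths adding in both products. Then $u_1^{-1}t=su_1^{-1}$.

Since $t$ does not exchange $c$ and $d$, the simple reflection $s$ does not exchange $u_1^{-1}(c)$ and $u_1^{-1}(d)$. It therefore preserves their order. So exactly one of $(c,d)$ and $(t(d),t(c))$ is an inversion of $u_1$, and that pair is an inversion of both $x$ and $tx$.

In the first case we are done. In the second, $(tx)^{-1}=x^{-1}t$ shows that $(c,d)$ is an inversion of neither. ∎

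Put $d_b(w)=\#\{a\in S_w:a>b\}$.

**Lemma 8.** *Consider a $b$-chain, and write $f_i=x_i^{-1}$ and $t_i=t_{a_ib}$. There are no $i$ and $c$ with*
$$c\le b<t_i(c)\quad\text{and}\quad f_i(c)\le\nu<f_{i-1}(c).\tag{3}$$
*Consequently $d_b$ is constant along the chain.*

*Proof.* Let $L_i=\{c<b:c\not\equiv b,\ \|c\|<\|a_i\|\}$. Then $L_1\subset\dots\subset L_p\supset\dots\supset L_q$. Recall that $f_i(b)\le\nu$ exactly when $i<p$.

*Step 1.* For $c\in L_i$, let $c^-\le c^+$ be the numbers $c$ and $t_i(c)$ in order. We claim that $c^-\in L_i$ and $c^+>a_i$.

If $c$ is exceptional, then $c^-=c$ and $c^+=c+b-a_i$. The inequality $(b-c)/2<b-a_i$ gives $c^+>a_i$.

If $c$ is not exceptional, then $b-c<b-a_i$, so $c^+\ge c>a_i$. Suppose also that $c^-\ne c$. Then we are in type C and $c\equiv1-a_i$. It follows that $a_i$ is not exceptional, while $c^-=c-(b-a_i)$ is. Hence $\|c^-\|=(\|c\|+\|a_i\|)/2<\|a_i\|$. This proves the claim.

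Since $c^-\ne a_i$, Lemma 7 applies to $(c^-,b)$ and gives
$$f_{i-1}(c^-)>f_{i-1}(b)\iff f_i(c^-)>f_i(b).\tag{4}$$
Every pair exchanged by $t_i$ is an inversion of $x_{i-1}$, so
$$f_{i-1}(c)\text{ and }f_i(c)\text{ both lie in }[\,f_i(c^-),\,f_{i-1}(c^-)\,].\tag{5}$$

*Step 2.* We prove two statements.

(i) For $i\le p$, no $c\in L_i$ satisfies $f_{i-1}(b)<f_{i-1}(c)\le\nu$.

(ii) For $i\ge p$, no $c\in L_i$ satisfies $\nu<f_i(c)<f_i(b)$.

If $c$ violates (i), then (4) and (5) give $f_i(b)<f_i(c^-)\le\nu$. So $i<p$, and $c^-$ violates (i) at $i+1$. Taking $i$ maximal gives a contradiction.

If $c$ violates (ii), then (4) and (5) give $\nu<f_{i-1}(c^-)<f_{i-1}(b)$. So $i>p$, and $c^-$ violates (ii) at $i-1$. Taking $i$ minimal gives a contradiction.

*Step 3.* Suppose (3) holds. Since $t_i(c)=c+b-a_i>b$, we have $c>a_i$ and $c\not\equiv b$. If $a_i$ is exceptional, then $c\equiv a_i$ is also exceptional. In all cases $c=c^-\in L_i$.

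By (4), either $f_i(b)<f_i(c)\le\nu$ or $\nu<f_{i-1}(c)<f_{i-1}(b)$. The first alternative contradicts (i) at $i+1$. The second contradicts (ii) at $i-1$.

Finally, $S_{x_i}=t_iS_{x_{i-1}}$ is obtained by replacing certain elements $t_i(c)$ by smaller elements $c$. Such a replacement changes $d_b$ only if (3) holds. ∎

**Corollary 9.** *A K-strip of size $m$ satisfies $|I_r|-|J_r|=m-r+1$.*

*Proof.* Put $d_\infty=0$. For $i<m$, Lemma 8 gives
$$|S_{u_i}\cap[b_{i+1},b_i)|=1+d_{b_{i+1}}(u_i)-d_{b_i}(u_i)=1+d_{b_{i+1}}(u_{i+1})-d_{b_i}(u_i).$$
Sum these and add the contribution of $i=m$. For $M\ll0$ we get
$$|F(\gamma)\cap(M,\infty)|=m+d_M(v)=m+\nu-M.$$
The left side also equals $|I_r|+(\nu+r-1-M)-|J_r|$. ∎

## 6. Proof of Theorem 1

**Lemma 10.** *We have*
$$\Phi_z=1+\sum_{r\ge1}\phi_r(z)\,\psi^{\rho_r},\qquad \phi_r(z)=\frac{zy_{\nu+r}}{(1-zy_{\nu+1})\cdots(1-zy_{\nu+r})}.$$

*Proof.* A simple reflection moves each integer by at most one. Since $\rho_r(\nu)=\nu+r$, the defining word of $\rho_r$ is reduced and $\rho_r\in A_{\nu+r}$. For the same reason, any word for an element $w\in A_{\nu+r}$ contains that word as a subword. So $w\ge\rho_r$. It follows that
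$$\psi^{\rho_i}\circ\Pi_{\nu+r}=\psi^{\rho_r}\qquad(0\le i<r).$$
Indeed, both sides equal $1$ on $D_w$ for $w\in A_{\nu+r}$, and both vanish on $T_w$ for $w\notin A_{\nu+r}$.

For $b\le\nu$ we have $\mathrm{id}\in A_b$, so $\psi^{\mathrm{id}}\circ\Pi_b=\psi^{\mathrm{id}}$. By Theorem 4,
$$\Phi_z=\psi^{\mathrm{id}}\circ E_{\nu+1}^{-1}E_{\nu+2}^{-1}\cdots .$$
Expand the product and group the terms by the last projection used. The coefficient of $\psi^{\rho_r}$ is
$$\frac{zy_{\nu+r}}{1-zy_{\nu+r}}\prod_{\nu<b<\nu+r}\Big(1+\frac{zy_b}{1-zy_b}\Big)=\phi_r(z).\qquad∎$$

Combining Lemma 10 with (2) gives an identity of finite sums:
$$\delta_{vw}+\sum_{r\ge1}\phi_r(z)\,C^w_{\rho_r,v}=\sum_{\gamma:w\to v}\operatorname{wt}_\gamma(z).\tag{6}$$

*Part (a).* Apply to (6) the functional
$$f\longmapsto-\sum_{a\ge\nu+r}\operatorname*{Res}_{z=1/y_a}\ f(z)\prod_{\nu<b<\nu+r}(1-zy_b)\,\frac{dz}z .$$
It kills $1$ and the $\phi_j$ with $j<r$, since there are no poles at these points. It sends $\phi_r$ to $1$. For $j>r$ it sums all residues of a rational function that is $O(z^{-2})$ at infinity, so it kills $\phi_j$.

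The left side of (6) therefore becomes $C^w_{\rho_r,v}$. On the right, the extra product turns $I_1,J_1$ into $I_r,J_r$. The poles are simple, and their residues give (a).

*Part (b).* Regard (6) as an identity in $R[[z]]$. Set all $y_b=1$ and put $x=z/(1-z)$. By Corollary 9, $\operatorname{wt}_\gamma$ becomes $\operatorname{sgn}(\gamma)\,x^{|\gamma|}$. Hence
$$\delta_{vw}+\sum_{r\ge1}x(1+x)^{r-1}\,\bar C^w_{\rho_r,v}=\sum_{\gamma:w\to v}\operatorname{sgn}(\gamma)\,x^{|\gamma|}.\tag{7}$$
Cancel the constant terms, divide by $x$, and expand in powers of $1+x$.

*Part (c).* Apply (1) to (a). By Corollary 9, the contribution of $\gamma$ has no terms of degree less than $r-|\gamma|$. Since $|\gamma|\le m$, only strong strips contribute in degree $r-m$.

A strong strip contributes $\Delta(|I_r|,|J_r|)$, where $X_i=-\varepsilon_{a_i}$, $Y_j=-\varepsilon_{c_j}$, and
$$\Delta(p,q)=\sum_{i=1}^p\frac{\prod_{j=1}^q(X_i-Y_j)}{\prod_{i'\le p,\ i'\ne i}(X_i-X_{i'})}.$$
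The classical formula for one-row factorial Schur polynomials states that, with $d=q-p+1$,
$$\Delta(p,q)=\sum_{1\le i_1\le\dots\le i_d\le p}\ \prod_{j=1}^d(X_{i_j}-Y_{i_j+j-1}),$$
where the right side is $0$ for $d<0$. To verify it, note that the two sides agree when $p=0$ or $q=0$, and both satisfy
$$\Delta(p,q)=\Delta(p-1,q-1)+(X_p-Y_q)\,\Delta(p,q-1).$$
Here $d=r-m$, which gives (c). ∎

## 7. Proofs of Theorem 2 and Corollary 3

*Theorem 2(a).* Put $\Omega=\Phi_{z_1}\cdots\Phi_{z_L}$. Iterating (2) gives $\mathcal S_{w/v}=(\Omega\psi^v)(T_w)$, which is symmetric in the $z_i$. In particular $\Omega=\sum_u\mathcal S_u\psi^u$, and therefore
$$\mathcal S_{w/v}=\sum_uC^w_{u,v}\,\mathcal S_u .$$

A simple reflection $s\ne s_\nu$ preserves $\mathbb Z_{\le\nu}$, so $\Omega(ws)=\Omega(w)$ for all $w$. Thus $\Omega$ vanishes on all left multiples of $T_s$. Hence $\mathcal S_u=0$ for $u\notin W^\nu$.

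Setting $y_b=1$ and $x_i=z_i/(1-z_i)$ turns $\mathcal S$ into $\mathcal G$, by Corollary 9. Taking the part of degree $\ell(w)-\ell(v)$ and using (1) gives the statements for $\mathrm{Strong}$.

For the remaining parts, note that no braid or commutation move applies to the defining word of $\rho_r$. It is therefore the only reduced word of $\rho_r$. Both parts now follow by duality, as in [LLMS] for ordinary cohomology in type A.

*Theorem 2(b).* We use the following results of [LSS1, §7]. A *cyclically decreasing* element is a product of fewer than $n$ distinct simple reflections in which $s_{i+1}$ precedes $s_i$ whenever both occur. Let $\mathbf h_j$ be the sum of the $T_w$ over such elements of length $j$. Let $G_u$ be the coefficient of $T_u$ in $\prod_i\sum_j\mathbf h_jx_i^j$.

Then $\psi^u\mapsto G_u$, for $u\in W^0$, identifies the ordinary K-theory ring of the affine Grassmannian with the completion of $\Lambda/(m_\lambda:\lambda_1>k)$. The $g_u\in\Lambda_{(k)}$ form the dual basis under the Hall pairing.

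Since $*$ is a diagram automorphism fixing $s_0$, the map $\psi^u\mapsto G_{u^*}$ is also a ring isomorphism.

The words in the $T_s$ with product $\pm T_{\rho_r^*}$ are obtained from $s_{1-r}\cdots s_{-1}s_0$ by repeating letters. Their cyclically decreasing factors have length at most one. Therefore
$$G_{\rho_r^*}=\sum_{j\ge r}(-1)^{j-r}\binom{j-1}{r-1}e_j .$$
By binomial inversion, for $m\ge1$ the class $\eta_m=\sum_{r\ge m}\binom{r-1}{m-1}\psi^{\rho_r}$ maps to $e_m$.

By (7), multiplication by $\eta_m$ is given by the signed count of K-strips of size $m$. So the coefficient of $x^\lambda$ in $\mathcal G_u$ is the coefficient of $\psi^u$ in $\eta_{\lambda_1}\eta_{\lambda_2}\cdots$. This equals
$$\langle g_{u^*},e_\lambda\rangle=\langle\omega g_{u^*},h_\lambda\rangle .$$
Hence $\mathcal G_u=\omega g_{u^*}$. The last assertion follows from (a), because $\omega$ preserves $\Lambda_{(k)}$.

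*Theorem 2(c).* We use the following results of [LSS2, §1 and Theorems 1.3–1.4]. Let $\mathcal Z$ be the Bruhat ideal generated by the cyclic rotations of the word of $\rho_{2n}$. Let $c(v)$ be the number of connected components of the support of $v$ in the Dynkin diagram. Put
$$Q_u^{(n)}=\sum\prod_i2^{c(v_i)}x_i^{\ell(v_i)},$$
summed over length-additive factorizations $u=v_1v_2\cdots$ with $v_i\in\mathcal Z$.

Working modulo monomials with an exponent greater than $2n$, the map $\xi^u\mapsto Q^{(n)}_u$ is an injective ring homomorphism on the ordinary cohomology of the affine Grassmannian. The $P_u^{(n)}$ are the dual basis:
$$\prod_{i,j}\frac{1+x_ix'_j}{1-x_ix'_j}=\sum_{u\in W^0}P_u^{(n)}(x)\,Q_u^{(n)}(x'),\tag{8}$$
modulo such monomials in $x'$.

The factors in a length-additive factorization of $\rho_r$ are segments of its unique reduced word. A nonempty segment has connected support, and it lies in $\mathcal Z$ exactly when its length is at most $2n$. So $Q^{(n)}_{\rho_r}$ is the image of
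$$q_r=\sum_{\lambda\vdash r}2^{\ell(\lambda)}m_\lambda .$$

The left side of (8) is $\sum_\lambda m_\lambda(x)\,q_{\lambda_1}(x')q_{\lambda_2}(x')\cdots$. Hence the coefficient of $x^\lambda$ in $P_u^{(n)}$ is the coefficient of $\xi^u$ in $\xi^{\rho_{\lambda_1}}\xi^{\rho_{\lambda_2}}\cdots$, in ordinary cohomology. By Theorem 1(c), this is the coefficient of $x^\lambda$ in $\mathrm{Strong}_u$. The last assertion follows from (a). ∎

*Proof of Corollary 3.* The core $\kappa$ of $u\in W^0$ is determined by $S_u=\{\kappa_i-i+1:i\ge1\}$. Bruhat order on $W^0$ corresponds to containment of cores [HJ, §5].

We showed that $\mathrm{Strong}_x=0$ for $x\notin W^0$. Since its coefficients count chains, every chain of marked covers ending at $\mathrm{id}$ stays inside $W^0$.

It remains to compare the marks. Let $v=tw\lessdot w$ in $W^0$, with cores $\tau\subset\kappa$. The set $S_w$ is obtained from $S_v$ by replacing $t(b)$ with $b$, for each $b\in S_w\setminus S_v$. Each replacement adds a connected ribbon with one box of each content $t(b),\dots,b-1$.

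If $b<b'$ both lie in $S_w\setminus S_v$, then Lemma 8, applied to the one-step $b$-chain, gives $t(b')>b$. So the ribbons are separated by empty diagonals, and they are exactly the connected components of $\kappa/\tau$.

Thus $b\mapsto b-1$ is an order-preserving bijection from our marks to the marks of the cover of cores. Read upward, sequences of strong strips from $u$ to $\mathrm{id}$ are precisely the strong marked tableaux. Reading upward reverses the weight, which does not matter by symmetry. Theorem 2(c) completes the proof. ∎
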